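\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\eps}{\varepsilon}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\LL{\mathcal L}
\def\dimH{\operatorname{dim_H}}
\def\dimP{\operatorname{dim_P}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\re{\operatorname{Re}}
\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{cor}{Corollary}
\newtheorem{la}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\begin{document}
\title[The minimal dimension of the set of bounded orbits]{On the minimal
dimension of the set of bounded orbits of an entire function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that among all nonlinear entire functions with a periodic point of
large multiplier $\lambda$, the set of points with bounded orbit has the
smallest Hausdorff dimension precisely for the polynomial $\lambda z+z^2$.
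The dimension is at least $1$ as soon as one multiplier is smaller in modulus
than a certain absolute constant greater than~$1$. Both bounds are sharp for
transcendental functions.
\end{abstract}
\maketitle

\section{Introduction}
We call an entire function $f$ \emph{nonlinear} if it is transcendental or a
polynomial of degree at least~$2$. The plane then splits into the
\emph{Fatou set} $F(f)$, where the iterates $f^n$ are locally a normal family,
and the \emph{Julia set} $J(f)$. This paper is about the size of
$$
K(f)=\Big\{z\in\C: \sup_n|f^n(z)|<\infty\Big\},
$$
which for a polynomial is the filled Julia set. We write $\dimH$ and $\dimP$ for
Hausdorff and packing dimension. A point of $K(f)\cap F(f)$ is an interior
point of $K(f)$, so $K(f)\subset J(f)$ whenever $\dimH K(f)<2$.

Under additional hypotheses $K(f)$ is known to be large. Bara\'nski,
Karpi\'nska and Zdunik~\cite{BKZ} proved that $\dimH (K(f)\cap J(f))>1$ if $f$
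has a logarithmic tract, and Waterman~\cite{Waterman} extended this to certain
direct tracts. For polynomials, Przytycki and Zdunik~\cite{PZ} showed that
$\dimH J(f)>1$ unless $J(f)$ is a circle, an interval or totally disconnected.
For arbitrary entire functions we have the following result. Its first part is
due to Garber~\cite{Garber} for polynomials and to Stallard~\cite{Stallard}
and Rempe~\cite{Rempe} in general. The second part is due to
Bergweiler~\cite{Bergweiler12}.

\begin{thmA}
Every nonlinear entire function $f$ satisfies $\dimH K(f)>0$. There are
transcendental entire functions for which $\dimP K(f)$ is arbitrarily small.
\end{thmA}

Bergweiler's examples have the form $Cz\prod_k(1-z/a_k)$, and the dimension is
made small by making the multiplier $C$ of the fixed point $0$ large. One may
ask whether this is unavoidable and, if so, how small $K(f)$ can be when one
multiplier is given. The classical lower bounds for
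polynomials~\cite{Garber,Manning} do not answer this. They involve the degree
and the size of $f'$ throughout $J(f)$, and they have no meaning for
transcendental functions.

We give bounds which involve neither the degree nor the growth of~$f$. They
appear to be new also for polynomials. The first one requires only
the maximum modulus $M(r,f)=\max_{|z|=r}|f(z)|$ on a single circle.

\begin{thm}\label{thm1}
There is an absolute constant $C\geq 2$ with the following property. If $f$ is
a nonlinear entire function, $A\geq 1$ and $M(r,f)\leq Ar$ for some $r>0$, then
$$
\dimH K(f)\geq\frac{\log 2}{\log (CA)}.
$$
\end{thm}

The \emph{multiplier} of a periodic point $\xi$ of period $p$ is
$(f^p)'(\xi)$. The polynomial $Q_\lambda(z)=\lambda z+z^2$ has a fixed point of
multiplier $\lambda$, and we shall see that
\begin{equation}\label{1a}
\frac{\log 2}{\log(|\lambda|+2)}\leq\dimH K(Q_\lambda)\leq
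\frac{\log 2}{\log(|\lambda|-3)}
\quad\text{for }|\lambda|\geq 7.
\end{equation}
Our main result says that this polynomial is extremal among all entire functions.

\begin{thm}\label{thm2}
There is an absolute constant $\lambda_1$ with the following property. If a
nonlinear entire function $f$ has a periodic point of multiplier $\lambda$,
with $|\lambda|\geq\lambda_1$, then
$$
\dimH K(f)\geq \dimH K(Q_\lambda).
$$
Equality holds only if $f$ is conjugate to $Q_\lambda$ by an affine map.
\end{thm}

At the other end of the range of multipliers there is a universal gap.

\begin{thm}\label{thm3}
There is an absolute constant $\lambda_0>1$ such that $\dimH K(f)\geq 1$ for
every nonlinear entire function $f$ which has a periodic point of multiplier
$\lambda$ with $|\lambda|\leq\lambda_0$.
\end{thm}

Here the period is arbitrary. Theorem~\ref{thm3} may be compared with
J{\o}rgensen's inequality~\cite{Jorgensen}, which keeps the generators of a
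non-elementary discrete group from being both close to the identity.
Theorem~\ref{thm2} is reminiscent of Yoccoz's result~\cite{Yoccoz} that
$Q_\lambda$ is the worst case of the linearization problem. Neither of the
two bounds can be improved for transcendental functions.

\begin{thm}\label{thm4}
Suppose that $|\lambda|>1$ and $t>1$, or that $|\lambda|\geq 7$ and
$t>\dimH K(Q_\lambda)$. Then there is a transcendental entire function $f$ with
$f(0)=0$, $f'(0)=\lambda$ and $\dimP K(f)\leq t$.
\end{thm}

Thus the infimum of $\dimH K(f)$, taken over all transcendental entire $f$
having $\lambda$ as a multiplier, is $1$ for $1<|\lambda|\leq\lambda_0$ and is
$\dimH K(Q_\lambda)$ for $|\lambda|\geq\lambda_1$. Theorem~\ref{thm4} also
shows that the constant $\log 2$ in Theorem~\ref{thm1} is best possible.

We have $K(f^p)=K(f)$. So if $\lambda$ is a multiplier of~$f$, then
Theorem~\ref{thm1} applies to a conjugate of an iterate, with $A=|\lambda|+1$.
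Using this for $|\lambda|<\lambda_1$, and Theorem~\ref{thm2} and~\eqref{1a}
otherwise, we obtain the following converse to Bergweiler's theorem.

\begin{cor}
There is an absolute constant $C$ such that every multiplier $\lambda$ of
every nonlinear entire function $f$ satisfies
$|\lambda|\geq 2^{1/\dimH K(f)}-C$.
\end{cor}

The idea behind the proofs is that for a nonlinear polynomial the sum of
$1/f'(z)$ over the preimages of a point vanishes. Hence no single preimage
can dominate the transfer operator. In Section~\ref{sec2} we pass from
estimates of this operator to the dimension. In Section~\ref{sec3} we show that
the residue theorem can be used in a similar way for every entire function with
$\dimH K(f)<1$, and in Section~\ref{sec4} we derive estimates with absolute
constants from it. The remaining sections contain the proofs of the theorems.
Background on iteration can be found in~\cite{Bergweiler93} and on conformal
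repellers in~\cite{PU,Zinsmeister}.

\section{A lower bound for the dimension}\label{sec2}
We denote the open disk of radius $r$ about $a$ by $D(a,r)$. Unless stated
otherwise, $c$ and $C$ are positive absolute constants which may change from
one occurrence to the next. In Sections~\ref{sec2}--\ref{sec4} we assume that
$f$ is a nonlinear entire function with
\begin{equation}\label{2a}
\dimH K(f)<1.
\end{equation}
Then $K(f)$ is a totally disconnected subset of $J(f)$, and almost every
circle about the origin is disjoint from $K(f)$.

A point is \emph{exceptional} if its backward orbit is finite. There is at most
one such point, and it has no preimage other than itself. We use the standard
fact that if an open set $U$ meets $J(f)$ and a compact set $Y$ contains no
exceptional point, then $f^n(U)\supset Y$ for all large~$n$. We call $w$
\emph{regular} if it is not a critical value of~$f$. For regular $w$, $t>0$ and
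$h\geq 0$ we put
$$
\LL_th(w)=\sum_{f(z)=w}\frac{h(z)}{|f'(z)|^t}.
$$
The next lemma adapts an argument of Przytycki~\cite{Przytycki} for rational
functions; see also~\cite{PRS}.

\begin{la}\label{la1}
Let $h\colon\C\to[0,\infty)$ be bounded. Suppose that $S=\{z:h(z)>0\}$ is a
bounded open set which meets $J(f)$ and has no exceptional point in its
closure. If $t>0$, $\kappa>1$ and $\LL_th(w)\geq\kappa h(w)$ for all regular
$w\in S$, then $\dimH K(f)>t$.
\end{la}

\begin{proof}
By~\cite[Section~2]{Rempe} there is a compact set $X_0\subset J(f)$ of positive
Hausdorff dimension such that $f(X_0)\subset X_0$ and some iterate of $f$ is
expanding on~$X_0$. Some $f^m(S)$ covers a part of $X_0$ of positive dimension.
Hence
$$
Z=\{w\in S: f^m(w)\in X_0,\ (f^m)'(w)\neq 0\}
$$
has positive Hausdorff dimension. By expansion there are $\alpha>0$ and
$\theta\in(0,1)$ such that the following holds for each $w\in Z$ and all
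large~$k$. The branch $\varphi_k$ of the inverse of $f^k$ which sends $f^k(w)$
to $w$ is defined in $D(f^k(w),\alpha)$, it takes values in $D(w,\theta^k)$,
and $|f^j\circ\varphi_k-f^j(w)|<1$ for $0\leq j\leq k$. As $X_0$ is compact,
there is $q$ with $f^q(D(y,\alpha/2))\supset S$ for all $y\in X_0$.

Choose $r$ such that the circle $|z|=r$ does not meet $K(f)$, and so large that
$D(0,r)$ contains $S$, the $1$-neighbourhoods of the orbits of all points
of~$Z$, and the sets $f^j(D(y,\alpha))$ with $y\in X_0$ and $0\leq j\leq q$. The
compact sets
$$
Y_n=\{z:|f^j(z)|\leq r\text{ for }0\leq j\leq n\}
$$
decrease to a set $X\subset K(f)\cap D(0,r)$. Since $X$ is totally disconnected,
the maximal diameter of the components of $Y_n$ tends to~$0$. Fix $n_0$ with
$Y_{n_0}\subset D(0,r)$ and $\beta>0$ with $D(x,\beta)\subset Y_{n_0}$ for all
$x\in X$. For $x\in X$ let $W_n(x)$ be the component of
$f^{-n}(D(f^n(x),\beta))$ containing~$x$. Then
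\begin{equation}\label{2b}
W_n(x)\subset Y_{n_0+n}.
\end{equation}
Indeed, if this holds for $n$, then every point of $W_{n+1}(x)$ of modulus at
most $r$ lies in $Y_{n_0+n+1}\subset D(0,r)$. So the connected set $W_{n+1}(x)$
does not meet the circle $|z|=r$, and~\eqref{2b} holds for $n+1$. In particular,
$\diam W_n(x)\to0$ uniformly in~$x$.

Let $b=\max_{|z|\leq r}|f'(z)|$ and fix a positive integer $\ell$ with
$\kappa^\ell>b^t$. For given $k$ we put $n=\ell k$, $N=n+q+k$ and
$\rho=\theta^{k/2}$. Let $V_k$ be the set of points $f^j(\zeta)$ with
$f'(\zeta)=0$, $|\zeta|\leq r$ and $1\leq j\leq N$. It has $O(k)$ elements. So the
points whose distance from $V_k$ is less than $\theta^{k/2}$ for infinitely
many $k$ form a set of Hausdorff dimension~$0$. We fix $w\in Z$ outside this
set and outside the countable union of all critical orbits, and take $k$ large.

Let $Z_k$ be the finite set of all $z$ with $f^n(z)=w$ and $f^j(z)\in S$ for
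$0\leq j\leq n$. Applying the hypothesis $n$ times gives
\begin{equation}\label{2c}
\sum_{z\in Z_k}|(f^n)'(z)|^{-t}\geq\kappa^n\frac{h(w)}{\sup h}.
\end{equation}
For $z\in Z_k$ choose $z'\in D(f^k(w),\alpha/2)$ with $f^q(z')=z$, and put
$z''=\varphi_k(z')$. The points $z''$ are distinct and lie in~$X$, and
$f^N(z'')=w$. By~\eqref{2b} and since $D(w,\rho)\cap V_k=\emptyset$, the
component of $f^{-N}(D(w,\rho))$ containing $z''$ is bounded and free of
critical points of~$f^N$. So $f^N$ maps it conformally onto $D(w,\rho)$. Let
$\psi_z$ be the inverse map. The values of $f^k\circ\psi_z$ lie in
$W_{n+q}(z')$ and thus in $D(f^k(w),\alpha)$. Hence
$\psi_z=\varphi_k\circ f^k\circ\psi_z$ takes values in
$D(w,\theta^k)\subset D(w,\rho/4)$.

The maps $\psi_z$ have disjoint images. They form a conformal iterated function
system on $D=D(w,\rho/2)$ whose limit set is contained in $K(f)$. Koebe's
distortion theorem and~\eqref{2c} yield
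$$
\sum_{z\in Z_k}\inf_D|\psi_z'|^t\geq
c^tb^{-(k+q)t}\kappa^{\ell k}\frac{h(w)}{\sup h}>1
$$
for large~$k$. This inequality implies that the limit set has Hausdorff
dimension greater than~$t$; see~\cite[Section~2]{Rempe}.
\end{proof}

\section{The minimum modulus}\label{sec3}
We first prove versions of the theorems of Montel and Schottky in which the
values $0$ and $1$ may be taken, but only with large derivative. Fix $0<t<1$.
Let $\Omega$ be a bounded domain and let $g$ be holomorphic near
$\overline\Omega$, with only simple zeros and $1$-points in~$\Omega$. Let $\nu$
be the measure which has mass $|g'(a)|^{-t}$ at each zero or $1$-point
$a\in\Omega$. For $z\in\Omega$ put
$$
\Phi(z)=\dist(z,\partial\Omega)^{t-1}+\sup_{y>0}\frac{\nu(\overline D(z,y))}{y}.
$$

We apply the Hardy--Littlewood maximal theorem to the image of $\nu$ under
$z\mapsto|z-p|$. It shows that for $M>0$ and all $\rho$ outside a set of
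measure at most $C\nu(\C)/M$ we have
\begin{equation}\label{3a}
\nu(\overline D(z,y))\leq My\quad\text{for }|z-p|=\rho\text{ and }y>0.
\end{equation}
This has the following consequence, with an absolute constant $C_1\geq 1$. If
$p\in\Omega$, $0<s\leq\dist(p,\partial\Omega)/4$ and $0<\tau\leq 1$, then every
interval of length $\tau s$ in $(0,2s)$ contains a number $\rho$ with
\begin{equation}\label{3b}
\Phi(z)\leq C_1\Phi(p)/\tau\quad\text{for }|z-p|=\rho.
\end{equation}
To see this, for $y\leq s$ apply~\eqref{3a} to the restriction of $\nu$ to
$\overline D(p,3s)$, whose mass is at most $3s\Phi(p)$. For $y>s$ note that
$\overline D(z,y)\subset\overline D(p,3y)$.

Let $\chi$ be the chordal metric. The proof of the next lemma is a rescaling
argument in the manner of Zalcman~\cite{Zalcman}.

\begin{la}\label{la2}
For $\sigma>0$ there is $\eps=\eps(t,\sigma)>0$ such that
$\chi(g(p),g(q))<\sigma$ whenever $p,q\in\Omega$ and
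$(\Phi(p)+\Phi(q))|p-q|^{1-t}<\eps$.
\end{la}

\begin{proof}
We may take $\sigma$ so small that $\chi(a,b)<\sigma$ and $|a|\geq 2$ imply
$|b|\geq 1$. The quantity $E(p,q)=(\Phi(p)+\Phi(q))|p-q|^{1-t}$ is unchanged by
affine changes of the variable~$z$. For fixed $g$ it has a positive infimum over
the pairs with $\chi(g(p),g(q))\geq\sigma$. Suppose that the lemma is false,
so that this infimum tends to $0$ for a sequence of functions~$g_n$. For each
$n$ we choose a pair at which $E$ is less than twice the infimum, and move it
to $(0,1)$. Then $\chi(g_n(0),g_n(1))\geq\sigma$,
$\eps_n:=\Phi_n(0)+\Phi_n(1)\to0$ and
\begin{equation}\label{3c}
\chi(g_n(p),g_n(q))<\sigma\quad\text{if }
(\Phi_n(p)+\Phi_n(q))|p-q|^{1-t}<\eps_n/2.
\end{equation}
In particular, the domains $\Omega_n$ contain any given disk for large~$n$.

Fix $R\geq2$. By~\eqref{3b} there are circles $\Gamma_n$ about $0$, with radii
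between $R$ and $2R$, on which $\Phi_n\leq C_1\eps_n$. We claim that the $g_n$ are
uniformly bounded on~$\Gamma_n$. Write $1/g_n=S_n+H_n$, where $S_n$ is the sum
of the principal parts at the poles in $D(0,5R)$. The residues at the poles $a$
with $y/2<|z-a|\leq y$ have moduli adding up to at most $(\Phi_n(z)y)^{1/t}$.
Summing over $y=10R\cdot2^{-j}$ and using $t<1$ we find that
\begin{equation}\label{3d}
|S_n(z)|\leq C(t,R)\,\Phi_n(z)^{1/t}\quad\text{for }|z|<5R.
\end{equation}

Suppose that $g_n(p_n)\to\infty$ along a subsequence, with $p_n\in\Gamma_n$. Fix
$s\in(0,1)$ with $(C_1+C_1^2)(2s)^{1-t}<1/2$. By~\eqref{3b} there is a circle
about $p_n$, with radius between $s$ and $2s$, on which
$\Phi_n\leq C_1^2\eps_n$. On this circle $|g_n|\geq1$ by~\eqref{3c}. Hence the
$H_n$ are uniformly bounded there, by~\eqref{3d}, and thus in $D(p_n,s)$.

Let $H$ be a limit function of $H_n(p_n+\zeta)$ in the disk $|\zeta|<s$. If
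$H\not\equiv0$, then $|H|$ is bounded below in some annulus about~$0$.
By~\eqref{3b} and~\eqref{3d} the corresponding annuli about $p_n$ contain
concentric circles on which $S_n\to0$. The $g_n$ are then uniformly bounded on
these circles, along a subsequence. By the maximum principle this contradicts
$g_n(p_n)\to\infty$. So $H\equiv0$, and hence $1/g_n\to0$ uniformly on
$\Gamma_n\cap D(p_n,s/2)$.

We repeat this argument, moving $p_n$ along $\Gamma_n$. After a bounded number
of steps we find that $1/g_n\to0$ uniformly on~$\Gamma_n$. Thus $H_n\to0$ on and
inside $\Gamma_n$. By~\eqref{3d} both $g_n(0)$ and $g_n(1)$ tend to~$\infty$.
This is a contradiction, and the claim is proved.

As $R$ was arbitrary, a subsequence of $(g_n)$ converges locally uniformly to an
entire function $G$, and $G(0)\neq G(1)$. By Picard's theorem $G(a)\in\{0,1\}$
for some~$a$. By Hurwitz's theorem $g_n$ has a zero or $1$-point $a_n$ with
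$a_n\to a$, and $g_n'(a_n)$ is bounded. This contradicts
$\nu_n(\overline D(0,|a|+1))\leq\eps_n(|a|+1)\to0$.
\end{proof}

Applying Lemma~\ref{la2} on a small circle about $p$ given by~\eqref{3b}, and
using the maximum principle, we obtain the following result.

\begin{la}\label{la3}
For $R\geq1$ and $M>0$ there is $s=s(t,R,M)>0$ such that if $\Phi(p)\leq M$ and
$|g(p)|\leq R$, then $D(p,s)\subset\Omega$ and $|g|\leq2R$ in $D(p,s)$.
\end{la}

We now return to the function $f$ satisfying~\eqref{2a}.

\begin{la}\label{la4}
There are $\gamma>0$ and $R_0$, depending on $f$, such that if $R\geq R_0$ and
$|w|\leq R$, then for some $r\in(R/2,R)$ we have $|f(z)-w|\geq\gamma R$ for
$|z|=r$. Moreover, $f$ has no exceptional point.
\end{la}

\begin{proof}
Suppose that the first statement is false. Then there are $R_n\to\infty$ and
$b\in\C$ such that $g_n(z)=f(R_nz)/R_n$ satisfies
\begin{equation}\label{3e}
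\min_{|z|=r}|g_n(z)-b|\to0\quad\text{uniformly for }\tfrac12<r<1.
\end{equation}
Since $f$ is nonlinear, $M(1/2,g_n)\to\infty$. Fix $t$ with $\dimH K(f)<t<1$.
Choose open annuli $A_1$ and $A_2$ about~$0$, with disjoint closures in
$\{z:1/2<|z|<1\}$, such that none of the sets $R_n\partial A_i$ meets $K(f)$.
For given $n$ we say that $A_i$ \emph{covers} $A_j$ if
$$
\sum_{z\in A_i,\ g_n(z)=v}|g_n'(z)|^{-t}\geq2
$$
for all $v\in A_j$ which are not critical values of~$g_n$.

We claim that for large $n$ each $A_i$ covers $A_1$ or~$A_2$. Otherwise, along
a subsequence, the above inequality fails for certain $v_n\in A_1$ and
$v_n'\in A_2$. We consider $(g_n-v_n)/(v_n'-v_n)$ in $\Omega=A_i$. The
associated measures have mass at most~$8$. By~\eqref{3a} there are $M$ and sets
$E_n$ of radii, with measures bounded below, such that $\Phi_n\leq M$ on the
circles $|z|=r$ with $r\in E_n$. By Lemma~\ref{la3} there are $s\in(0,1)$ and
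$M'$ such that
\begin{equation}\label{3f}
|g_n|\leq M'\text{ in }D(p,s)\quad\text{if }|p|\in E_n\text{ and }|g_n(p)-b|\leq1.
\end{equation}

For $r\in E_n$ let $p_n(r)$ be a point where the minimum in~\eqref{3e} is
attained. Passing to a subsequence we find a disk $D(a,s/4)$ which contains
$p_n(r)$ for a set of radii $r$ whose outer measure is bounded below.
By~\eqref{3f} we may assume that $(g_n)$ converges in $D(a,3s/4)$. The limit
takes the value $b$ at infinitely many points of $\overline D(a,s/4)$, so it is
constant. Pick $r_n\in E_n$ with $p_n(r_n)\in D(a,s/4)$. We move along the
circle $|z|=r_n$ in steps of length $s/4$, using~\eqref{3f} and Vitali's theorem
at each step. This shows that $g_n\to b$ uniformly on $|z|=r_n$, contradicting
$M(1/2,g_n)\to\infty$. The claim follows.

So for large $n$ either some $A_i$ covers itself, or $A_1$ and $A_2$ cover each
other. Let $S=R_nA_i$ in the first case and $S=R_n(A_1\cup A_2)$ in the second.
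The characteristic function $h$ of $S$ satisfies $\LL_th\geq2$ at all regular
points of~$S$. In particular, $S$ contains arbitrarily long pieces of orbits.
Hence $\overline S$ meets $K(f)$. Since $\partial S$ does not, $S$ meets
$K(f)\subset J(f)$. For large $n$ there is no exceptional point in
$\overline S$. Lemma~\ref{la1} now gives $\dimH K(f)>t$, a contradiction.

Finally, suppose that $a$ is exceptional, so that $f(z)=a+(z-a)^me^{u(z)}$ with
$m\geq0$ and $u$ entire. By the first statement $e^{-u}$ has polynomial growth,
so $u$ is constant. Then $m\geq2$ and $a$ is an attracting fixed point,
contrary to~\eqref{2a}.
\end{proof}

\section{The distribution of preimages}\label{sec4}
We need a well-known consequence of Tolsa's theorem on analytic capacity.

\begin{la}\label{la5}
Let $S(a)=\sum_kr_k/(a-z_k)$ be a finite sum and let $y>0$. Then each component
of $\{a:|S(a)|>y\}$ has diameter at most $C\sum_k|r_k|/y$.
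\end{la}

\begin{proof}
For a compact set $E$ let $\gamma(E)$ be its analytic capacity. Let
$\gamma_+(E)$ be the supremum of the masses of positive measures on $E$ whose
Cauchy transform is bounded by~$1$. Tolsa~\cite{Tolsa} proved that
$\gamma(E)\leq C\gamma_+(E)$ and that $\gamma(\bigcup_jE_j)\leq C\sum_j\gamma(E_j)$.
Also, $\diam E\leq4\gamma(E)$ if $E$ is connected.

Let $E$ be a curve which avoids the $z_k$ and on which $|S|>y$. It is the union
of the four compact sets $E_j=\{a\in E:\re(i^jS(a))\geq y/2\}$. If $\mu$ is a
measure as in the definition of $\gamma_+(E_j)$, then
$\frac y2\mu(E_j)\leq|\int S\,d\mu|\leq\sum_k|r_k|$. The conclusion follows.
\end{proof}

The next lemma says that an entire function with only $d$ significant zeros
grows, over a long range, like a polynomial of degree~$d$.

\begin{la}\label{la6}
There are absolute constants $c_1>0$ and $C_2\geq1$ with the following property.
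Let $d\in\{0,1,2\}$, $\rho\geq1$ and $r\geq22\rho$. Let $G$ be entire, with
$|G|\leq2$ in $D(0,1)$ and $|G(z)|\geq\mu>0$ for $|z|=r$. Suppose that the zeros
$z_1,z_2,\dots$ of $G$ in $D(0,r)$, listed in any order, are simple. If
$M(\rho,G)>C_2\rho^d$, then
$$
\eps:=\frac1{r\mu}+\sum_{k>d}\frac1{|G'(z_k)|(1+|z_k|^2)}\geq\frac{c_1}{\rho^{d+1}}.
$$
\end{la}

\begin{proof}
We assume that $\eps<c_1\rho^{-d-1}$ and show that $M(\rho,G)\leq C_2\rho^d$.
With $r_k=1/G'(z_k)$ the residue theorem gives
$$
\frac1{G(a)}=\sum_k\frac{r_k}{a-z_k}+H(a),\quad\text{where}\quad
H(a)=\frac1{2\pi i}\int_{|z|=r}\frac{dz}{G(z)(z-a)}.
$$
For $1\leq y\leq r/2$ put
$$
U(a)=\sum_{k\leq d}\frac{r_k}{a-z_k}+H(0)-\sum_{k>d,\ |z_k|>2}\frac{r_k}{z_k}
\quad\text{and}\quad
S_y(a)=\sum_{k>d,\ |z_k|\leq2y}\frac{r_k}{a-z_k}.
$$
Then $U$ is a rational function of degree at most $d$, and
$$
\frac1{G(a)}-U(a)-S_y(a)=\sum_{k>d,\ |z_k|>2y}\frac{r_ka}{z_k(a-z_k)}
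+\sum_{k>d,\ 2<|z_k|\leq2y}\frac{r_k}{z_k}+H(a)-H(0).
$$
If $|a|\leq y$, then each term in the last two sums has modulus at most
$4y|r_k|/(1+|z_k|^2)$, and $|H(a)-H(0)|\leq2y/(r\mu)$. So the right hand side has
modulus at most $4y\eps$. The residues of $S_y$ have moduli adding up to at most
$5y^2\eps$. By Lemma~\ref{la5} there is a set $\mathcal E_y$, whose components
have diameter at most $y/100$, such that
\begin{equation}\label{4a}
|1/G(a)-U(a)|\leq C_3y\eps\quad\text{for }|a|\leq y,\ a\notin\mathcal E_y,
\end{equation}
with an absolute constant $C_3$.

Take three intervals of length $1/10$ in $(-1,1)$ whose mutual distances
exceed~$1/2$. One of them has distance at least $1/4$ from the poles of~$U$. It
contains a point $a_0\notin\mathcal E_1$. Since $|G(a_0)|\leq2$, we deduce
from~\eqref{4a} that $|U(a_0)|\geq1/4$ if $c_1$ is small.

Similarly, one of the annuli $\{a:j\rho\leq|a|\leq(j+1)\rho\}$ with
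$j\in\{2,6,10\}$ has distance at least $\rho$ from the zeros of~$U$. Call it~$A$.
For $a\in A$ we have $|a-a_0|\leq12\rho$. Hence $|a_0-p|\leq13|a-p|$ for each
zero $p$ of $U$, and $|a-q|\leq49\rho|a_0-q|$ for each pole~$q$. It follows that
$|U(a)|\geq c\rho^{-d}$ in~$A$. Now~\eqref{4a} with $y=11\rho$ shows that if
$c_1$ is small, then $|G|\leq C_2\rho^d$ in $A\setminus\mathcal E_{11\rho}$, with
an absolute constant~$C_2$.

If $M(\rho,G)>C_2\rho^d$, then by the maximum principle $|G|>C_2\rho^d$ on a
curve which crosses~$A$. This curve has diameter at least $\rho$ and lies in
$\mathcal E_{11\rho}$, which is impossible.
\end{proof}

We say that $f$ is \emph{normalized} if $B:=M(1,f)$ satisfies $|f(0)|\leq B/4$
and $|f'(0)|\leq B/4$. Let $T_df$ be the Taylor polynomial of $f$ of degree $d$
at~$0$. We put
$$
\eta=\frac{M(1,f-T_2f)}B\quad\text{and}\quad\omega(z)=\frac1{|f'(z)|(1+|z|^2)}.
$$

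\begin{la}\label{la7}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $f$
be normalized and satisfy~\eqref{2a}. Then there is $R_1>B$, depending on~$f$,
such that the following holds for $R\geq R_1$ and all regular $w$ with
$|w|\leq R$. All sums are over the preimages $z$ of $w$ in $D(0,R)$.
\begin{itemize}
\item[(a)] If $|w|\leq B$, then $\sum\omega(z)\geq c_0/B$, even after any one term
is omitted.
\item[(b)] If $|w|\leq B$, then $\sum\omega(z)\geq c_0\eta^3/B$, even after any two
terms are omitted.
\item[(c)] If $|w|\geq B$ and $s$ is defined by $M(s,f)=|w|$, then
$1\leq s\leq2\sqrt{|w|/B}$ and
$$
\sum\frac{s|w|}{|f'(z)|(s^2+|z|^2)}\geq c_0.
$$
In particular, $\sum\omega(z)\geq c_0B/(2|w|^2)$.
\end{itemize}
\end{la}

\begin{proof}
For $d\in\{1,2\}$ put $\eta_d=M(1,f-T_df)/B$. Then $\eta_1\geq1/2$,
$\eta_2=\eta$ and $\eta_d\leq4$. We may assume that $\eta_d>0$. Let $|w|\leq B$
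and $G=(f-w)/B$. For $\rho\geq1$, Schwarz's lemma and Cauchy's estimates give
$M(\rho,G)\geq\eta_d\rho^{d+1}-6\rho^d$. This exceeds $C_2\rho^d$ for
$\rho=(C_2+7)/\eta_d$. By Lemma~\ref{la4} there are arbitrarily large $r$ such that
$|f(z)|\geq\gamma r$ for $|z|=r$. We can thus apply Lemma~\ref{la6} with a
circle, independent of $w$, for which $1/(r\mu)\leq c_1\rho^{-d-1}/2$. This
yields (a) and~(b).

Let now $|w|\geq B$, so that $s\geq1$. Schwarz's lemma gives
$|w|=M(s,f)\geq B(s^2-s)/2$, which implies that $s\leq2\sqrt{|w|/B}$. The
function $G(z)=(f(sz)-w)/|w|$ is bounded by $2$ in $D(0,1)$, and
$M(\rho,G)\geq3\rho/4-2>C_2$ for $\rho=2C_2+4$. With $r\in(R/2,R)$ from
Lemma~\ref{la4} we have $|G(z)|\geq\gamma$ for $|z|=r/s$. Moreover,
$r/s\geq\sqrt{RB}/4$, which is large if $R_1$ is. So Lemma~\ref{la6} with $d=0$
gives the first inequality in~(c). The second one follows from it and the
bounds for~$s$.
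\end{proof}

\section{Proof of Theorem~\ref{thm1}}\label{sec5}
We begin with estimates that will be used again in the next section. Let $f$ be
normalized, with $c_0B\geq4$, and suppose that~\eqref{2a} holds. Choose
$R\geq R_1$ such that $D(0,R)$ meets $J(f)$. For $0<t\leq1$ put
$h_0(z)=(1+|z|^2)^{-t}$ for $|z|<R$ and $h_0(z)=0$ otherwise. Then
$\LL_th_0(w)=\sum\omega(z)^t$, with the sum taken as in Lemma~\ref{la7}. We shall
use that $\sum x_k^t\geq(\sum x_k)^t$ for positive numbers~$x_k$.

By parts (a) and (c) of Lemma~\ref{la7} we have $\sum\omega(z)\geq2/|w|^2$ for
$\sqrt{2B/c_0}\leq|w|<R$. Hence
\begin{equation}\label{5a}
\LL_th_0(w)\geq2^th_0(w)\quad\text{for regular $w$ with }\sqrt{2B/c_0}\leq|w|<R.
\end{equation}
Note that $\sqrt{2B/c_0}\leq B$. For $|w|\leq B$ we arrange the numbers
$\omega(z)$ in decreasing order and deal them cyclically into $d+1$ groups. The
sum of each group is at least $1/(d+1)$ times the sum of all but the $d$
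largest numbers. With $d=1$ and $d=2$, parts (a) and (b) thus give
\begin{equation}\label{5b}
\LL_th_0(w)\geq\max\left\{2\left(\frac{c_0}{2B}\right)^t,\,
3\left(\frac{c_0\eta^3}{3B}\right)^t\right\}
\quad\text{for regular $w$ with }|w|\leq B.
\end{equation}

Now let $f$ be as in Theorem~\ref{thm1}. We may assume~\eqref{2a}. Put
$B=4A/c_0$. As $f$ is nonlinear, there is $r'>r$ with $M(r',f)=Br'$. We replace
$f(z)$ by its conjugate $f(r'z)/r'$. Then $M(1,f)=B$, $|f(0)|\leq A$ and
$|f'(0)|\leq A$, so $f$ is normalized. If $0<t<\log2/\log(2B/c_0)$, then
\eqref{5a} and~\eqref{5b} show that $\LL_th_0\geq\kappa h_0$ for some $\kappa>1$.
Lemmas~\ref{la1} and~\ref{la4} yield $\dimH K(f)>t$. The theorem follows with
$C=8/c_0^2$.

\section{Proof of Theorem~\ref{thm2}}\label{sec6}
We recall Bowen's formula~\cite{PU,Zinsmeister}. Let $P$ be a nonlinear
polynomial with no critical point in $K(P)$. Then $K(P)=J(P)$ is a conformal
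repeller, and its Hausdorff, packing and Minkowski dimensions agree. With
$\LL_t$ formed for~$P$, the functions $\frac1n\log\LL_t^n1$ converge uniformly
on $K(P)$ to a constant, the \emph{pressure}. It is positive, zero or negative
according as $t$ is less than, equal to or greater than the dimension.

In the coordinate $\zeta=z+\lambda/2$ the polynomial $Q_\lambda$ is
$\zeta^2+\lambda/2-\lambda^2/4$. On its filled Julia set we have
$|\zeta|\leq1+|\lambda|/2$ and hence, by invariance,
$|\zeta|^2\geq|\lambda|^2/4-|\lambda|-1$. So
$|\lambda|-3\leq|Q_\lambda'|\leq|\lambda|+2$ on $K(Q_\lambda)$ if $|\lambda|\geq7$,
and~\eqref{1a} follows.

Let $t=\dimH K(Q_\lambda)$. By~\eqref{1a}, for each fixed $x>0$ we have
\begin{equation}\label{6a}
t\to0\quad\text{and}\quad(x/|\lambda|)^t\to\tfrac12\quad\text{as }\lambda\to\infty.
\end{equation}
Let $f$ be as in the theorem and suppose that $\dimH K(f)\leq t$. We have to show
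that $f$ is conjugate to $Q_\lambda$. An iterate $f^p$ with $p\geq2$ cannot have
degree~$2$, so we may replace $f$ by an iterate. After an affine conjugation,
$f(0)=0$, $f'(0)=\lambda$ and $M(1,f)=B=4|\lambda|$. Thus $f$ is normalized.
Write $P(z)=T_2f(z)=\lambda(z+\alpha z^2)$. If $\eta=0$, then $f=P$ is conjugate to
$Q_\lambda$. We suppose that $\eta>0$ and show that $\dimH K(f)>t$, which is a
contradiction.

We shall first fix a small absolute constant $\eta_0\in(0,1/8)$ and then take
$\lambda_1$ large. Let $R$ and $h_0$ be as in Section~\ref{sec5}. If
$\eta\geq\eta_0$, then~\eqref{5b} and~\eqref{6a} give $\LL_th_0(w)\geq5/4$ for
regular $w$ with $|w|\leq B$. Together with~\eqref{5a} and Lemma~\ref{la1} this
yields $\dimH K(f)>t$.

Suppose now that $0<\eta<\eta_0$. Since $M(1,P)=|\lambda|(1+|\alpha|)$ differs from
$B$ by at most $\eta B$, we have $5/2\leq|\alpha|\leq7/2$. In the disk
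$|w|\leq|\lambda|/100$ the inverse of $P$ has the two branches
$$
\psi_{1,2}(w)=\frac{-1\pm\sqrt{1+4\alpha w/\lambda}}{2\alpha}.
$$
They satisfy $|\psi_j|\leq0.45$, $1/2\leq|\lambda\psi_j'|\leq2$ and
$|\psi_j''/\psi_j'|\leq C/|\lambda|$. We have $|f-P|\leq4\eta|\lambda|$ in $D(0,1)$.
By Rouch\'e's theorem and Cauchy's estimates, if $\eta_0$ is small, then each $w$
in this disk has two distinct preimages $z_1,z_2\in D(0,1/2)$ under $f$ with
\begin{equation}\label{6b}
|z_j-\psi_j(w)|\leq C\eta\quad\text{and}\quad
|f'(z_j)|^{-1}\geq(1-C\eta)|\psi_j'(w)|\geq\frac1{4|\lambda|}.
\end{equation}

Consider the positive functions $u$ on $\overline D(0,1)$ for which $\log u$ has
Lipschitz constant at most~$1$. For large $|\lambda|$ the operator
$u\mapsto\sum_j|\psi_j'|^t\,u\circ\psi_j$ maps this class into itself. The
functions in the class with $u(0)=1$ form a compact convex set, so by
Schauder's theorem one of them is an eigenfunction. Since $\dimH K(P)=t$, the
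eigenvalue is $1$ by Bowen's formula. Thus
\begin{equation}\label{6c}
u(w)=\sum_{j=1}^2|\psi_j'(w)|^tu(\psi_j(w))\quad\text{and}\quad
e^{-1}\leq u(w)\leq e\quad\text{for }|w|\leq1.
\end{equation}
Put $h=u$ in $D(0,1)$ and $h=h_0/20$ elsewhere. Then $h\geq h_0/20$ everywhere.
By~\eqref{6a} we may assume that $t\leq1/6$ and that $(c_0/B)^t\geq1/3$.

Let $w$ be regular. If $|w|<1$, we use~\eqref{6b} and~\eqref{6c} for the
preimages $z_1$ and $z_2$, and Lemma~\ref{la7}(b) for the remaining ones. This
gives
$$
\LL_th(w)\geq(1-C\eta)u(w)+\frac1{20}\left(\frac{c_0\eta^3}B\right)^t
\geq u(w)-C\eta+\frac{\sqrt\eta}{60}\geq h(w)+\frac{\sqrt\eta}{120},
$$
provided $\eta_0$ is small. If $1\leq|w|\leq|\lambda|/100$, then $z_1$ alone gives
$$
\LL_th(w)\geq e^{-1}B^{-t}\geq\frac1{3e}\geq2h(w).
$$
Finally, $|\lambda|/100\geq\sqrt{2B/c_0}$ for large $|\lambda|$. So~\eqref{5a}
yields $\LL_th(w)\geq2^th(w)$ for $|\lambda|/100\leq|w|<R$. Altogether
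$\LL_th\geq\kappa h$ for some $\kappa>1$, and Lemma~\ref{la1} gives
$\dimH K(f)>t$.

\section{Proof of Theorem~\ref{thm3}}\label{sec7}
Suppose that $f$ satisfies~\eqref{2a} and, after passing to an iterate, that
$f(0)=0$ and $f'(0)=\lambda$. If $|\lambda|<1$, then $K(f)$ has interior points.
If $|\lambda|=1$, then by a theorem of P\'erez-Marco~\cite{PerezMarco} the fixed
point lies in a non-degenerate invariant continuum. Both contradict~\eqref{2a}.
So $|\lambda|=1+\eps$ with $\eps>0$, and we have to bound $\eps$ below by an absolute
constant. We may assume that $\eps\leq1$ and that $M(1,f)=B=4|\lambda|\leq8$.
Thus $f$ is normalized and
$$
f(z)=\lambda z+az^2+O(z^3)\quad\text{for }|z|\leq\tfrac12,
$$
with $|a|\leq8$. Here and below the constants in the $O$-terms are absolute. We
write $\LL=\LL_1$. Let $\gamma$, $R_0$ and $R_1$ be as in Lemmas~\ref{la4}
and~\ref{la7}.

We first show that for each $\rho>0$ with $10\rho\leq R_1$ there are
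$R\geq R_1$, $\kappa>1$ and a function $u$ with the following properties. It is
positive for $0<|z|<R$, vanishes for $|z|\geq R$, is bounded outside each
neighbourhood of~$0$, and satisfies
\begin{gather}
\LL u(w)\geq\kappa u(w)\quad\text{for regular $w$ with }\rho/4\leq|w|<R,\label{7a}\\
u(z)\geq\frac1{2|z|}\text{ for }0<|z|<R_1\quad\text{and}\quad
u(z)\leq\frac2{|z|}\text{ for }3\rho\leq|z|\leq10\rho.\label{7b}
\end{gather}

Let $w\neq0$ be regular and let $y\geq\max\{R_0,|w|\}$. We integrate
$z^{-j}(f(z)-w)^{-1}$ over the circle with radius in $(y/2,y)$ given by
Lemma~\ref{la4}. The residue at $0$ is $-1/w$ for $j=1$ and $-\lambda/w^2$ for
$j=2$. Summing over the preimages $z$ of $w$ we obtain
\begin{equation}\label{7c}
N(y):=\sum_{|z|<y}\frac{|w|}{|zf'(z)|}\geq1-\frac{|w|}{\gamma y}
\quad\text{and}\quad
\sum_{|z|<y}\frac{|w|^2}{|z^2f'(z)|}\geq|\lambda|-\frac{2|w|^2}{\gamma y^2}.
\end{equation}
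We use the same definition of $N(y)$ for smaller~$y$. For large $R$ put
$$
v_1(z)=\frac1{|z|}\log\frac{eR}{|z|}\quad\text{and}\quad v_2(z)=\frac1{|z|^2}
\quad\text{for }0<|z|<R,
$$
and $v_1=v_2=0$ for $|z|\geq R$. Then $|w|\LL v_1(w)=N(R)+\int_0^RN(y)\,dy/y$.
By~\eqref{7c} there is $K_1>0$, independent of~$R$, such that
\begin{equation}\label{7d}
|w|(\LL v_1(w)-v_1(w))\geq-K_1\quad\text{for }\rho/4\leq|w|<R.
\end{equation}
For $\max\{R_0,R_1\}\leq|w|<R$ we retain the part of the integral with $y<|w|$
and use $N(R)\geq N(|w|)$. This gives
$$
|w|(\LL v_1(w)-v_1(w))\geq\sum_{|z|<|w|}\frac{|w|}{|zf'(z)|}\log\frac{e|w|}{|z|}
-1-\frac1\gamma.
$$
Let $s$ be as in Lemma~\ref{la7}(c), so that $s\leq\sqrt{|w|}\leq|w|$. Since
$x\log(e|w|/x)$ increases for $0<x\leq|w|$, we have
$$
\log\frac{e|w|}x\geq\min\left\{1,\frac sx\right\}\log\frac{e|w|}s
\geq\frac{xs}{s^2+x^2}\log\frac{e|w|}s\quad\text{for }0<x\leq|w|.
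$$
By Lemma~\ref{la7}(c), applied with radius $|w|$, the last sum is thus at least
$\frac{c_0}2\log|w|$. Hence there is $R_2$, independent of~$R$, such that
\begin{equation}\label{7e}
|w|(\LL v_1(w)-v_1(w))\geq2\quad\text{for }R_2\leq|w|<R.
\end{equation}

Put $K=2R_2(K_1+1)/\eps$, so that $K\geq R_2$, and $v=v_1+Kv_2$. If $R$ is large,
then~\eqref{7c} gives $|w|^2(\LL v_2(w)-v_2(w))\geq\eps/2$ for $0<|w|\leq K$. For
$|w|\geq K$ we have $K|w|v_2(w)\leq1$. Together with~\eqref{7d} and~\eqref{7e} this
shows that $|w|(\LL v(w)-v(w))\geq1$ for all regular $w$ with $\rho/4\leq|w|<R$.
So $u=v/\log R$ satisfies~\eqref{7a} for some $\kappa>1$, and it
satisfies~\eqref{7b} if $R$ is large.

Next we modify $u$ near~$0$. Put $\beta=2a/(\lambda(1-\lambda))$. We claim that
\begin{equation}\label{7f}
\eps(1+|\beta|)>c_2
\end{equation}
for some absolute constant $c_2>0$. Suppose that~\eqref{7f} fails and put
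$\rho=\sqrt{\eps/(1+|\beta|)}$. Then
$$
\frac\eps\rho=(1+|\beta|)\rho\leq\sqrt{c_2}.
$$
If $c_2$ is small, then $f$ is injective in $\overline D(0,10\rho)$, and there we have
$|f'|\geq1/2$ and $3|z|/4\leq|f(z)|\leq3|z|$. Moreover, the function
$k(z)=|1+\beta z|/\rho$ satisfies $0.9/\rho\leq k\leq1.1/\rho$ in this disk. The choice
of $\beta$ gives
$$
f'(z)(1+\beta f(z))=\lambda(1+\beta z)+O\big((1+|\beta|)|z|^2\big).
$$
For $|z|\leq3\rho$ it follows that
\begin{equation}\label{7g}
\frac{k(z)}{|f'(z)|}\geq\frac{k(f(z))}{1+\eps}-C(1+|\beta|)\rho
\geq k(f(z))-C\sqrt{c_2}.
\end{equation}
Let $u$ be the function constructed above for this $\rho$, with $u(0)=\infty$. Put
$h=\min\{u,k\}$ in $\overline D(0,10\rho)$ and $h=u$ elsewhere. By~\eqref{7b} we
have $h=k<u$ for $|z|\leq\rho/3$ and $h=u$ for $|z|\geq3\rho$.

Let $w$ be regular, with $|w|<R$. Suppose first that $h=u$ at all preimages
of~$w$. Then $w$ has no preimage in $D(0,\rho/3)$, so $|w|\geq\rho/4$. Hence
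$\LL h(w)=\LL u(w)\geq\kappa h(w)$ by~\eqref{7a}.

Otherwise $w$ has a preimage $z$ with $|z|<3\rho$ and $h(z)=k(z)$. Then
$|w|\leq9\rho$, so $h(w)\leq k(w)$. Every other preimage $\zeta$ of $w$ in
$D(0,R_1)$ satisfies $h(\zeta)=u(\zeta)\geq1/(1+|\zeta|^2)$. Thus~\eqref{7g} and
Lemma~\ref{la7}(a) give
$$
\LL h(w)\geq k(w)-C\sqrt{c_2}+\frac{c_0}8\geq h(w)+\frac{c_0}{16}
$$
if $c_2$ is small. As $h$ is bounded, Lemma~\ref{la1} applies with $t=1$ and
contradicts~\eqref{2a}. This proves~\eqref{7f}.

Finally, suppose that $\eps<c_2/2$. Then~\eqref{7f} yields
$$
\eps\leq|1-\lambda|\leq4|a|\eps/c_2.
$$
So $|a|\geq c_2/4$ and $\lambda=1+O(\eps)$. If $\eps$ is small, then by Rouch\'e's
theorem $f$ has a fixed point $\xi=(1-\lambda)/a+O(\eps^2)$. Its multiplier is
$$
f'(\xi)=\lambda+2a\xi+O(\eps^2)=2-\lambda+O(\eps^2)=\frac1\lambda+O(\eps^2).
$$
If $\eps$ is less than some absolute constant, then $\xi$ is attracting,
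contrary to~\eqref{2a}. This completes the proof.

\section{Proof of Theorem~\ref{thm4}}\label{sec8}
As in~\cite{Bergweiler12} we use a product with very sparse zeros. Here they
are added to a given polynomial one at a time. Fix $t>0$. We call a nonlinear
polynomial $P$ \emph{admissible} if $K(P)$ contains no critical point and
$\dimH K(P)<t$. We write $\LL_P$ for the operator $\LL_t$ formed for~$P$.

\begin{la}\label{la8}
If $P$ is admissible, then $F(z)=P(z)(1-z/R)$ is admissible for certain
arbitrarily large $R>0$.
\end{la}

\begin{proof}
Let $d$ be the degree of $P$ and let $G$ be the Green function of $K(P)$. Thus $G$
is continuous, $G\circ P=dG$, $K(P)=\{z:G(z)=0\}$, and $G(z)-\log|z|$ has a finite
limit at~$\infty$. Choose $g_0>0$ such that $\Sigma=\{0\}\cup\{g_0d^j:j\in\Z\}$
does not contain the value of $G$ at any critical point. For small $\tau>0$ the set
$$
Y=\{z:\dist(G(z),\Sigma)\leq\tau\}
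$$
contains no critical point. Since $P^{-1}(Y)\subset Y$, it contains no critical
value either.

By Bowen's formula and continuity, $\LL_P^n1\to0$ exponentially fast on
$\{G\leq\tau_0\}$ for some $\tau_0>0$. Moreover, $\LL_P1$ is bounded on~$Y$, and it
is at most $1/2$ on $Y\cap\{G\geq\tau_1\}$ for some~$\tau_1$. On $P^{-j}(w)$ we
have $G=G(w)/d^j$, and the number of $j$ for which this lies between $\tau_0$
and $\tau_1$ is bounded. Hence $\LL_P^n1\to0$ uniformly on~$Y$. Choose $N$ with
$\LL_P^N1\leq1/2$ on $Y$ and put $\theta=2^{-1/N}$. Then
$$
h=\sum_{n=0}^{N-1}\theta^{-n}\LL_P^n1
$$
is continuous and bounded on $Y$, with $h\geq1$ and $\LL_Ph\leq\theta h$.

We let $R\to\infty$ through values for which $G(R)\in\Sigma$. The constants in the
rest of this proof depend on~$P$. Let $|w|\leq2R$. By Rouch\'e's theorem, $w$ has
one preimage under $F$ with $|z-R|\leq C$. It lies in $Y$ and satisfies
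$|F'(z)|\geq cR^{d-1}$. The other $d$ preimages satisfy $|z|\leq CR^{1/d}$, and we
call them small. For them $P(z)=w(1+o(1))$, so that
\begin{equation}\label{8a}
|dG(z)-G(w)|\leq\tau
\end{equation}
if $R$ is large. Thus $Y'=Y\cap\overline D(0,2R)$ satisfies $F^{-1}(Y')\subset Y'$.

If $w\in Y'$ and $|w|$ exceeds a suitable constant, then the small preimages have
$|F'(z)|\geq|P'(z)|/2$, and this is so large that $\LL_Fh(w)\leq1/2$. On the
remaining compact part of $Y$ we have $\LL_Fh\to\LL_Ph$ uniformly. Hence for
large $R$ the set $Y'$ contains no critical value of~$F$, and
\begin{equation}\label{8b}
\LL_Fh\leq\tfrac12(1+\theta)h\quad\text{on }Y'.
\end{equation}

Let $z\in K(F)$. Its orbit stays in $D(0,2R)$. If the orbit meets
$\overline D(R,C)$, then $z\in Y'$. Otherwise~\eqref{8a} shows that the supremum
$M$ of $G$ along the orbit satisfies $dM\leq M+\tau$. Then $M\leq\tau$, and again
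$z\in Y'$. So $K(F)\subset Y'$, and $K(F)$ contains no critical point.
By~\eqref{8b} the pressure of $F$ at $t$ is negative. Thus $F$ is admissible.
\end{proof}

Let $P$ be admissible and let $r$ be so large that $|P(z)|>2|z|$ for $|z|\geq r$.
Then there is $\sigma>0$ such that if $g$ is entire and $|g-P|\leq\sigma$ in
$\overline D(0,r)$, then
\begin{equation}\label{8c}
\dimP\{z:|g^n(z)|\leq r\text{ for all }n\geq0\}<t.
\end{equation}
Indeed, for small $\sigma$ this set is a conformal repeller close to $K(P)$, and
an inequality $\LL_P^N1<1$ near $K(P)$ persists for the restriction of $g$ to
$D(0,r)$.

Starting from an admissible polynomial $P_0$ with $P_0(0)=0$ and
$P_0'(0)=\lambda$, we use Lemma~\ref{la8} to define admissible polynomials
$P_n(z)=P_{n-1}(z)(1-z/R_n)$. With $P_n$ we fix $r_n\geq n$ and $\sigma_n$ as
above. If $(R_n)$ grows fast enough, then
$$
f(z)=P_0(z)\prod_{n=1}^\infty\left(1-\frac z{R_n}\right)
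$$
is a transcendental entire function with $|f-P_n|\leq\sigma_n$ in
$\overline D(0,r_n)$ for all~$n$. We have $f(0)=0$ and $f'(0)=\lambda$. Since
$K(f)$ is a countable union of sets as in~\eqref{8c}, we obtain $\dimP K(f)\leq t$.

It remains to find $P_0$. If $|\lambda|\geq7$ and $t>\dimH K(Q_\lambda)$, we take
$P_0=Q_\lambda$. If $|\lambda|>1$ and $t>1$, we take $P_0(z)=\lambda z(1-z^m)$ with
large~$m$. To see that it is admissible, fix $s$ and $s'$ with $1<s<|\lambda|$ and
$s/|\lambda|<s'<1$. For large $m$ we have $K(P_0)\subset D(0,s)$, and all preimages
of a point $w\in\overline D(0,s)$ lie in $D(0,s)$. Exactly one of them lies in
$D(0,s')$, where $P_0'=\lambda+o(1)$. The other $m$ satisfy
$|z|^m=|1-w/(\lambda z)|\geq1-s/(|\lambda|s')>0$. So at these points
$|P_0'(z)|\geq bm$, with $b>0$ independent of~$m$. Thus $\overline D(0,s)$ contains no
critical value, and
$$
\LL_{P_0}1(w)\leq|\lambda|^{-t}+o(1)+b^{-t}m^{1-t}<1
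$$
for large~$m$. By Bowen's formula $P_0$ is admissible.

\begin{rem}
Some restriction on $\lambda$ is needed in Theorem~\ref{thm2}. For example,
$Q_3$ has a parabolic fixed point and so $\dimH K(Q_3)=2$, while
Theorem~\ref{thm4} gives functions with multiplier $3$ and dimension close
to~$1$. We have not computed $\lambda_0$ and $\lambda_1$, and we do not know the
exact value of the minimal dimension for $\lambda_0<|\lambda|<\lambda_1$.
\end{rem}

\end{document}
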